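# Speed Limit and Optimal Unconditional Reset for Many Qubits Sharing a Tunable Purcell Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resetting several qubits through one Purcell filter saves hardware, but interference traps excitations in dark states. Here we determine how fast $N$ qubits, each coupled to one filter with strength at most $g$, can be reset from an arbitrary state. We prove a speed limit for all frequency and coupling waveforms. For two-level qubits and large $N$, we attain it by coupling the Fourier modes of the register in random order. With the best linewidth, the minimum time for error $\varepsilon$ is $(1+o(1))\sqrt N\ln(1/\varepsilon)/4g$, a factor $\sqrt N$ below the limit for resetting qubits one at a time. A simpler protocol of random phase kicks has explicit guarantees at every $N$. For the parameters of a recent device, it resets ten two-level qubits to 1% in 275 ns, whereas every one-at-a-time protocol needs at least 634 ns. It also removes leakage at a rate that is optimal up to a factor independent of $N$. All results are analytical.

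---

Quantum error correction requires many qubits to be reset in every cycle, including those that have leaked out of the computational subspace [1]. Unconditional reset does this by transferring excitations to a lossy mode [1,2], and its speed limits are well studied for a single qubit [3]. In a large processor, it also matters how many qubits one lossy mode can serve.

Recent devices take two approaches. Some give each qubit a dedicated resonator [4,5], reaching 99.6% efficiency in 100 ns [4]. Others share the mode, as in the simultaneous two-qubit reset of Ding *et al.* [6]. Xiao *et al.* [7] used a tunable Purcell filter to reset one qubit through a coupler, in 75 ns for $|1\rangle$ and 200 ns including $|2\rangle$. Their simulations showed that several couplers on one filter develop dark states. They removed these for three couplers by detuning and left faster modulation schemes open. Wang *et al.* [8] have since derived necessary conditions on the symmetry breaking between pairs of qubits on a shared port. These works give no reset guarantee for general $N$ and no optimal rate.

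In this Letter, we obtain both. Two ingredients come from work on spin ensembles. Dark states can be broken by changing the coupled mode [9] or by local dephasing [10], and phase gradients can address orthogonal collective modes [11]. Our contributions are the speed limit, a protocol that attains it for arbitrary many-body states, and explicit error bounds that do not eliminate the filter adiabatically. Proofs are given in the Supplemental Material.

We consider $N$ transmons with $d$ levels each, called the register, and a filter mode $a$ of linewidth $\kappa$. In the architecture of Ref. [7], the register consists of the couplers after the qubit–coupler swaps. In the filter frame, with $\hbar=1$,

$$
\dot\varrho=-i[H,\varrho]+\kappa\left(a\varrho a^\dagger-\tfrac12\{a^\dagger a,\varrho\}\right),\qquad
H=H_0+\sum_{j=1}^N\left[\Delta_j(t)n_j+g_j(t)c_j^\dagger a+g_j^*(t)c_ja^\dagger\right].
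\tag{1}
$$

Here $c_j=\sum_k\sqrt k\,|k-1\rangle\langle k|_j$ and $n_j=c_j^\dagger c_j$. The term $H_0$ gives level $k$ the energy $E_k$, with $|E_k-E_{k-1}|\le D$. For $d=2$ we set $H_0=0$ and write $\sigma_j=c_j$.

The detunings $\Delta_j(t)$ are arbitrary, and the couplings satisfy $|g_j(t)|\le g$. Short flux pulses set the phases of the couplings, fast phase alternation reduces their magnitudes, and parking the tunable filter switches them off. We treat phase kicks and switching as instantaneous.

Let $n=\sum_jn_j$ and $M=n+a^\dagger a$. The number $M$ never increases. A protocol of duration $T$ has **error** $\varepsilon$ if

$$
\langle M(T)\rangle\le\varepsilon\,\langle M(0)\rangle
\tag{2}
$$

for every initial state of the register, entangled or not, with the filter initially empty. For a randomized protocol, the left side is averaged over random choices drawn afresh in each run. We write $G=\sqrt N g$ for the collective coupling and $\Gamma=4g^2/\kappa$ for the Purcell rate of one qubit.

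**Theorem 1 (speed limit).** *Suppose that $\sum_j|g_j(t)|^2\le G^2$ at all times. Define*

$$
\Lambda=\begin{cases}\gamma/N,&\kappa\ge4G,\\[2pt] \kappa/(N-1),&\kappa<4G,\ N\ge2,\end{cases}
\qquad \gamma=\frac{\kappa-\sqrt{\kappa^2-16G^2}}{2}.
\tag{3}
$$

*Every protocol has $\varepsilon\ge e^{-\Lambda T}$ in the first case and $\varepsilon\ge(1-1/N)e^{-\Lambda T}$ in the second. This remains true if photons left in the filter are not counted.*

The limit holds for every $d$ and covers both static detuning and frequency modulation. Substituting $g$ for $G$ gives the limit for protocols that couple one qubit at a time.

To attain the limit, we use two operations.

- A **random-phase slot** applies an independent, uniformly random $Z$ rotation to each transmon. It then holds $g_j=g$ and $\Delta_j=0$ for a time $\tau$.
- A **Fourier cycle** applies the $N$ patterns $g_j=g\,e^{2\pi ijk/N}$, $k=0,\dots,N-1$, once each in uniformly random order. For $\kappa\ge4G$, each pattern is held for a fixed time. For $\kappa<4G$, each is held for one swap time, and the filter decays with the couplings off between swaps.

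The full protocol first thins out the excitations with random-phase slots and then runs Fourier cycles.

**Theorem 2 (optimal reset).** *Let $d=2$, and fix $\kappa/G$ and $\eta>0$. There are constants $N_0$ and $C$, depending only on $\kappa/G$ and $\eta$, such that for all $N\ge N_0$ and $0<\varepsilon<1$ this protocol reaches error $\varepsilon$ in time*

$$
T\le\frac{(1+\eta)\ln(1/\varepsilon)+C}{\Lambda}.
\tag{4}
$$

For harmonic oscillators, the Fourier modes would be independent. For qubits, emptying one mode scatters excitations into modes that have already been emptied. The random order controls this effect. Averaged over the next pattern, the leading scattering term is nonpositive, because a qubit cannot be excited twice. The remainder is proportional to the excitation density, uniformly in $N$.

Theorems 1 and 2 have three consequences.

First, $\Lambda\le4G/(N-1)$ for every linewidth, and this value is approached as $\kappa$ rises to $4G$ from below. The minimum reset time, optimized over $\kappa$, is therefore

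$$
T_{\min}=(1+o(1))\,\frac{\sqrt N}{4g}\ln\frac1\varepsilon
\qquad(N\to\infty,\ \varepsilon\to0,\text{ in any order}).
\tag{5}
$$

One-at-a-time protocols need $T\ge(N-1)\ln(1/2\varepsilon)/4g$ at every linewidth, which is asymptotically $\sqrt N$ times longer.

Second, a shared filter can outperform dedicated ones. A qubit alone on a filter with $\kappa\gg g$ is limited to the rate $\Gamma(1+o(1))$. With $N$ qubits on the same filter and $\kappa$ just below $4G$, the whole register is reset at a rate approaching $\kappa/N\approx4\Gamma$. This comparison is at equal $g$ and $\kappa$.

Third, the optimal large-$N$ rate jumps by a factor of two at $\kappa=4G$, where a complete swap becomes possible. Related discontinuities are known for optimal contraction rates of matrix products [12].

Theorem 2 is asymptotic, so we also give a bound for small registers. Let $U(t)$ be the propagator of one collective mode $b$ and the filter mode $y$. With $\nu=\sqrt{G^2-\kappa^2/16}$, which may be imaginary,

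$$
U_{bb},\,U_{yy}=e^{-\kappa t/4}\left(\cos\nu t\pm\frac{\kappa}{4\nu}\sin\nu t\right),\qquad
U_{yb}=U_{by}=-iGe^{-\kappa t/4}\,\frac{\sin\nu t}{\nu}.
\tag{6}
$$

Let $t_f$ be the first zero of $U_{yy}$.

**Theorem 3 (finite registers).** *Let $d=2$ and $\tau\ge t_f$, with $\tau\le\pi/\nu$ if $\kappa<4G$. For every $N$, a sequence of $K$ random-phase slots has error at most $(1-\phi/N)^K$, where*

$$
\phi=\min\left\{1-|U_{bb}(\tau)|^2-|U_{yb}(\tau)|^2,\;1-e^{-\kappa t_f/2}\right\}.
\tag{7}
$$

Table I evaluates this bound for $g/2\pi=20$ MHz and $\kappa/2\pi=150$ MHz, the values of Ref. [7]. Already at $N=3$, the guaranteed time is below the limit for one-at-a-time reset. The bound survives dead time between slots. Allowing 2 ns for each kick raises the $N=10$ entry to 397 ns.

**Table I.** Time to reach $\varepsilon=1\%$ in the two-level model.

| $N$ | $\tau$ (ns) | $\phi\ge$ | $K$ | Guaranteed time (ns) | One-at-a-time lower bound (ns) |
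|---|---|---|---|---|---|
| 3 | 8 | 0.662 | 19 | 152 | 190 |
| 5 | 6 | 0.675 | 32 | 192 | 317 |
| 10 | 4.5 | 0.729 | 61 | 275 | 634 |

Fourier cycles are faster still when excitations are sparse. For $N=10$ and the same parameters, ten consecutive swaps take 69 ns. They leave at most 0.26% of an arbitrary single excitation in the register. One qubit alone on the same filter needs more than 81 ns to reach that level.

Random-phase slots also remove leakage, with no knowledge of which levels are occupied.

**Theorem 4 (leakage).** *Let $\bar G^2=(d-1)Ng^2$ and $\tau>3/\kappa$. For every $N$ and $d$, a sequence of $K$ random-phase slots has error at most $e^{-pK}$, where*

$$
p=\frac{\Gamma\,(\tau-3/\kappa)}{\left(1+4D^2/\kappa^2\right)\left[\left(1+4\bar G^2\tau/\kappa\right)^2+8\bar G^2/\kappa^2\right]}.
\tag{8}
$$

When $\bar G,D\ll\kappa$, the choice $\tau=1/\bar G$ gives $p/\tau=\Gamma(1-o(1))$, which matches Theorem 1. In this regime, all $N$ transmons are reset at the Purcell rate of one, leakage included.

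For other parameters, take $\tau=6/\kappa$ and reduce the coupling, if necessary, until $\bar G^2\le\kappa^2/24$. Then

$$
\frac p\tau\ge\frac{\min\{\Gamma,\ \kappa/[6(d-1)N]\}}{9\,(1+4D^2/\kappa^2)}
\ge\frac{\Lambda}{108\,(d-1)(1+4D^2/\kappa^2)}\qquad(N\ge2),
\tag{9}
$$

where we used $\Lambda\le\min\{8\Gamma,2\kappa/N\}$. The $\sqrt N$ scaling therefore persists with leakage, for fixed $d$ and $D\lesssim\kappa\sim G$.

In conclusion, we have found the optimal rate for resetting a large two-level register through one filter and extended the reset of Ref. [7] to arbitrary registers with proven error bounds. These are results for the model in Eq. (1), which assumes the rotating-wave approximation, a zero-temperature line, and no other noise. Applying the two-level results to transmons requires an anharmonicity large compared with $G$ and $\kappa$. We report no experiment or simulation, and the constants in Theorem 2 and Eq. (9) are not optimized. The exact rate with leakage remains open outside the weak-coupling regime.

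---

# Supplemental Material

The evolution commutes with rotations generated by $M$, so coherences between different values of $M$ never affect its statistics. We discard them. After the kick in a random-phase slot, the averaged state is then a mixture of number states $|\mathbf k,f\rangle$, where $\mathbf k$ lists the transmon levels and $f$ is the photon number. Since the filter starts empty, $M\le(d-1)N$ throughout.

## S1. Speed limit for a shared filter

We prove Theorem 1 using only the one-excitation sector. Let $V(t)$ be the $(N+1)\times(N+1)$ propagator of its amplitudes. Let $X$ be the register-to-register block of $V$, and $Y$ the register-to-filter row. With $\mathbf g=(g_1,\dots,g_N)^{\mathsf T}$ and $h(t)$ Hermitian,

$$
\dot X=-ihX-i\mathbf gY,\qquad \dot Y=-\tfrac\kappa2Y-i\mathbf g^\dagger X,\qquad X(0)=1,\quad Y(0)=0 .
$$

The residual register population, averaged over the $N$ initially excited sites, is $\|X\|_F^2/N$. We bound it for every waveform, which also covers randomized protocols.

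*Case $\kappa\ge4G$.* While $X$ is invertible, the row vector $\mathbf r=YX^{-1}$ obeys

$$
\dot{\mathbf r}=-\tfrac\kappa2\mathbf r-i\mathbf g^\dagger+i\mathbf rh+i(\mathbf r\mathbf g)\mathbf r,
\qquad\text{so}\qquad
\frac{d\|\mathbf r\|}{dt}\le G-\frac\kappa2\|\mathbf r\|+G\|\mathbf r\|^2 .
$$

The right side vanishes at $\|\mathbf r\|=\gamma/2G$. Since $\mathbf r(0)=0$, we have $\|\mathbf r\|\le\gamma/2G$ throughout. Hence

$$
\frac{d}{dt}\ln|\det X|=\operatorname{Re}(-i\mathbf r\mathbf g)\ge-\frac\gamma2 .
$$

Thus $X$ stays invertible. The arithmetic–geometric mean inequality gives $\|X\|_F^2/N\ge|\det X|^{2/N}\ge e^{-\gamma T/N}$.

*Case $\kappa<4G$.* The singular values $s_1\ge\dots\ge s_{N+1}$ of $V$ are at most 1, and their product is $|\det V|=e^{-\kappa T/2}$. Deleting one row and one column gives $s_i(X)\ge s_{i+2}(V)$ by interlacing [13]. Therefore

$$
\|X\|_F^2\ge\sum_{i=3}^{N+1}s_i^2\ge(N-1)\Big(\prod_{i=3}^{N+1}s_i^2\Big)^{1/(N-1)}\ge(N-1)e^{-\kappa T/(N-1)} .\qquad\blacksquare
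$$

## S2. Dynamics of one slot and the finite-register bound

Let $d=2$ and $g_j=gv_j$ with $|v_j|=1$. Define the coupled mode $B=N^{-1/2}\sum_jv_j^*\sigma_j$. Purify the state at the start of the slot, adjoin the output line in vacuum, and call the resulting vector $\Psi$. The Heisenberg operators obey the input–output equations [14]

$$
\dot\sigma_j=-igv_j(1-2n_j)a,\qquad
\dot n_j=ig\left(v_j^*a^\dagger\sigma_j-v_j\sigma_j^\dagger a\right),\qquad
\dot a=-\tfrac\kappa2a-iGB-\sqrt\kappa\,a_{\rm in}.
\tag{S1}
$$

The input field annihilates $\Psi$. The vectors $b(t)=B(t)\Psi$ and $y(t)=a(t)\Psi$ therefore satisfy the exact equations

$$
\dot b=-iGz(t)\,y,\qquad \dot y=-\tfrac\kappa2y-iGb,\qquad z(t)=1-\frac{2n(t)}N .
\tag{S2}
$$

Also, $d\langle M\rangle/dt=-\kappa\|y\|^2$. Setting $z=1$ gives the linear propagator $U$ of Eq. (6).

To prove Theorem 3, put $\xi=e^{\kappa t/4}y$ and $R=\|\xi\|$. Equation (S2) gives $\ddot\xi=(\kappa^2/16-G^2z)\xi$. Since $z\le1$ and $|\dot R|\le\|\dot\xi\|$, wherever $R>0$ we have

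$$
R\ddot R=\operatorname{Re}\langle\xi,\ddot\xi\rangle+\|\dot\xi\|^2-\dot R^2\ge-\nu^2R^2 .
$$

We now apply Sturm comparison. Let $R_0$ solve $\ddot R_0=-\nu^2R_0$ with the same initial value and right derivative as $R$. The Wronskian $\dot RR_0-R\dot R_0$ starts at zero and is nondecreasing while both functions are positive. Hence $R\ge R_0$ up to the first positive zero of $R_0$.

It suffices to treat an initial number state $|\mathbf k,f\rangle$.

*Case $f=0$.* Here $y(0)=0$ and $\|b(0)\|^2=M/N$, so $\|y(t)\|^2\ge(M/N)|U_{yb}(t)|^2$ on $[0,\tau]$. The mean loss during the slot is at least

$$
\frac MN\,\kappa\int_0^\tau|U_{yb}|^2dt=\frac MN\left(1-|U_{bb}(\tau)|^2-|U_{yb}(\tau)|^2\right).
$$

*Case $f\ge1$.* Here $y(0)\perp b(0)$, so $\|y(t)\|^2\ge f\,U_{yy}(t)^2$ on $[0,t_f]$. The mean loss is at least $f(1-|U_{by}(t_f)|^2)$. Since $\det U=e^{-\kappa t/2}$ and $U_{yy}(t_f)=0$, this equals $f(1-e^{-\kappa t_f/2})$. Finally, $f\ge1\ge M/N$.

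In both cases the slot removes at least $\phi M/N$ excitations on average. Iteration proves Theorem 3. $\blacksquare$

## S3. Removal of leakage

We show that a slot starting in $|\mathbf k,f\rangle$ emits at least one photon with probability $P\ge pM$. Let $\psi(t)$ be the unnormalized no-emission state. Then

$$
P=1-\|\psi(\tau)\|^2=\kappa\int_0^\tau\|a\psi\|^2dt .
$$

Work in the interaction picture of $H_0$, with $A(t)=g\sum_jc_j(t)$ and $H=A^\dagger a+Aa^\dagger$. Every matrix element of $A$ has modulus at most $\bar G/\sqrt N$. Put $x=4\bar G^2\tau/\kappa$.

*Case $f=0$.* Let $|j\rangle$ be the configuration $\mathbf k$ lowered at site $j$. Let $|j;i\rangle$ be $\mathbf k$ lowered at $j$ and raised at $i\ne j$. Let $\Pi$ project onto the span of the $|j\rangle$.

We use the Schur test. A matrix with entries of modulus at most $\mu$, with at most $r$ nonzero entries per row and $s$ per column, has norm at most $\mu\sqrt{rs}$. It gives three bounds.

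1. The matrix $A\Pi$ has at most $N$ entries per column and two per row. Thus $\|A\Pi\|\le\sqrt2\,\bar G$.
2. The matrix $A^\dagger\Pi$ has a part ending in $|\mathbf k\rangle$ and a part ending in the $|j;i\rangle$. Their ranges are orthogonal, and each has norm at most $\bar G$. Thus $\|A^\dagger\Pi\|\le\sqrt2\,\bar G$.
3. On the span of $|\mathbf k\rangle$ and the $|j;i\rangle$, the part of $A$ ending in the $|j\rangle$ consists of two blocks of norm at most $\bar G$. The rest has an orthogonal range, with at most $N$ entries per column and two per row. Each of the two parts has norm at most $\sqrt2\,\bar G$, so $A$ has norm at most $2\bar G$ on this span.

In particular, $\|\Pi A(s)A^\dagger(s')\|\le2\sqrt2\,\bar G^2$ for all $s,s'$.

Write $\psi=\sum_m\psi_m\otimes|m\rangle$, where $m$ is the photon number. Then

$$
\dot\psi_0=-iA^\dagger\psi_1,\qquad
\dot\psi_1=-\tfrac\kappa2\psi_1-iA\psi_0-i\sqrt2A^\dagger\psi_2 .
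$$

Integrating and projecting gives

$$
\Pi\psi_1(t)=F(t)-\int_0^te^{-\kappa(t-s)/2}\left[\int_0^s\Pi A(s)A^\dagger(s')\psi_1(s')\,ds'+i\sqrt2\,\Pi A^\dagger(s)\psi_2(s)\right]ds,
$$

where $F(t)=-i\int_0^te^{-\kappa(t-s)/2}A(s)|\mathbf k\rangle\,ds$.

On $L^2(0,\tau)$, the exponential convolution has norm at most $2/\kappa$, and integration has norm at most $\tau/\sqrt2$. In this norm,

$$
\|F\|\le(1+x)\|\psi_1\|+\frac{2\sqrt2\,\bar G}{\kappa}\|\sqrt2\,\psi_2\| .
$$

Since $P\ge\kappa(\|\psi_1\|^2+2\|\psi_2\|^2)$, the Cauchy–Schwarz inequality yields

$$
\kappa\|F\|^2\le\left[(1+x)^2+8\bar G^2/\kappa^2\right]P .
$$

The component of $F$ on $|j\rangle$ has squared modulus

$$
g^2k_j\,\frac{|e^{-i\theta_jt}-e^{-\kappa t/2}|^2}{\kappa^2/4+\theta_j^2},
$$

where $|\theta_j|\le D$ is the detuning of that transition. We have $\sum_jk_j=M$ and $\int_0^\tau(1-e^{-\kappa t/2})^2dt\ge\tau-3/\kappa$. Hence

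$$
\kappa\|F\|^2\ge\frac{\Gamma M(\tau-3/\kappa)}{1+4D^2/\kappa^2},
$$

and $P\ge pM$ follows.

*Case $f\ge1$.* Write $\psi=\alpha(t)|\mathbf k,f\rangle+\chi(t)$, with $\chi$ orthogonal to $|\mathbf k,f\rangle$. Put $J=\int_0^\tau|\alpha|^2dt$, so that $P\ge\kappa fJ$.

We have $\|H|\mathbf k,f\rangle\|^2\le(2f+1)\bar G^2\le3f\bar G^2$. The evolution compressed to the orthogonal complement is contractive, so $\|\chi(t)\|^2\le3f\bar G^2tJ$. Averaging the inequality $1-P\le|\alpha(t)|^2+\|\chi(t)\|^2$ over $t\in[0,\tau]$ gives

$$
1-P\le P\left(\frac1{\kappa\tau}+\frac{3x}8\right).
$$

Using $\kappa\tau>3$ and $M\le(d-1)N$, we obtain

$$
P\ge\frac1{4/3+3x/8}\ge\frac x{(1+x)^2}\ge pM .
$$

*Iteration.* Let $M^{(\ell)}=M(M-1)\cdots(M-\ell+1)$. Lowering $M$ by one reduces $M^{(\ell)}$ by $\ell M^{(\ell)}/M$, and a slot lowers $M$ with probability at least $pM$. After $K$ slots,

$$
\langle M^{(\ell)}\rangle\le e^{-\ell pK}\langle M^{(\ell)}\rangle_{\rm in}.
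\tag{S3}
$$

The case $\ell=1$ is Theorem 4. $\blacksquare$

## S4. Fourier cycle at low excitation density

Let $d=2$. We first fix the timing of a cycle.

- For $\kappa\ge4G$, each pattern is held for a time $t_1\ge1/G$. The cycle lasts $T_c=Nt_1$.
- For $\kappa<4G$, each pattern is held until the first zero of $U_{bb}$, namely $t_1=[\pi-\arctan(4\nu/\kappa)]/\nu>1/G$. A wait $t_w\ge1/\kappa$ precedes every swap and follows the last one. The cycle lasts $T_c=Nt_1+(N+1)t_w$.

Below, $C_0$ and $\delta_0$ depend only on $\kappa/G$, and $C$ depends only on $\kappa/G$ and $Gt_1$. The values of $C_0$ and $C$ may change from line to line.

**Lemma.** *For any state of the register and filter supported on $M\le\delta N$, with $\delta\le\delta_0$, one cycle gives*

$$
\mathbb E\langle M\rangle_{\rm out}\le(\lambda+C\delta)\langle M\rangle_{\rm in},\qquad
\lambda=\begin{cases}C_0(1+\kappa t_1)^2e^{-\gamma t_1},&\kappa\ge4G,\\ 12e^{-\kappa t_w},&\kappa<4G.\end{cases}
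\tag{S4}
$$

**Proof.** Let $B_k=N^{-1/2}\sum_je^{-2\pi ijk/N}\sigma_j$, so that $\sum_kB_k^\dagger B_k=n$. Condition on the patterns used so far. Let $S$ be their index set, and put $L=N-|S|$. We follow the population of the used modes,

$$
n_S=\sum_{l\in S}B_l^\dagger B_l\le n .
$$

The next index $k$ is uniform outside $S$. Put $v_j=e^{2\pi ijk/N}$ and use the notation of Sec. S2.

*Step 1: the coupled mode.* The total number of quanta in the register, filter and line is conserved and is at most $m=\delta N$. Hence $\|(1-z)y\|\le2\delta\|y\|$. Put $\mathcal E=\|b(0)\|^2+\|y(0)\|^2$. Since $U$ is a contraction, Duhamel's formula and Gronwall's inequality give, for $t\le t_1$,

$$
\|b\|^2+\|y\|^2\le C\mathcal E,\qquad
\big\|(b,y)(t)-U(t)\,(b,y)(0)\big\|\le C\delta\sqrt{\mathcal E}.
\tag{S5}
$$

The same bounds hold if $\Psi$ is replaced by any vector with at most $m$ quanta and the line in vacuum.

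The functions $U_{yb}$ and $U_{yy}$ are linearly independent on $[0,1/G]$, so their Gram matrix there is positive definite. By Eq. (S5) on this interval, the slot loses at least $\mathcal E/C_0$ excitations on average when $\delta\le\delta_0$. The total loss cannot exceed the initial number, so

$$
\sum_{\rm slots}\mathbb E\,\mathcal E\le C_0\langle M\rangle_{\rm in}.
\tag{S6}
$$

*Step 2: the used modes.* Let $Q$ be the projector in $\mathbb C^N$ onto the used Fourier vectors. Define

$$
w_j=\sum_iQ_{ji}\,\sigma_i(0)\Psi=N^{-1/2}\sum_{l\in S}e^{2\pi ijl/N}B_l(0)\Psi .
$$

These vectors do not depend on $k$. They satisfy $\sum_j\|w_j\|^2=\langle n_S(0)\rangle$ and $\sum_jv_j^*w_j=0$. By Eq. (S1),

$$
\sigma_j(t_1)\Psi=\sigma_j(0)\Psi-igv_j\int_0^{t_1}y\,dt+e_j,\qquad
e_j=2igv_j\int_0^{t_1}n_j(t)y(t)\,dt .
$$

The middle term is annihilated by $Q$. The last term obeys

$$
\sum_j\|e_j\|^2\le4g^2t_1\int_0^{t_1}\langle y,ny\rangle\,dt\le C\delta\mathcal E .
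$$

Therefore

$$
\langle n_S(t_1)\rangle\le\langle n_S(0)\rangle+I+C\delta\mathcal E,
\tag{S7}
$$

where the interference term is

$$
I=2\operatorname{Re}\sum_j\langle w_j,e_j\rangle=4g\operatorname{Re}\int_0^{t_1}\langle u(t),iy(t)\rangle\,dt,\qquad
u(t)=\sum_jv_j^*n_j(t)w_j .
$$

*Step 3: $u$ changes little during the slot.* Define $\tilde u(t)=\sum_jv_j^{*2}\sigma_j(t)w_j$. Equation (S1) and $\sum_jv_j^*w_j=0$ give

$$
\dot u=ig\,a^\dagger\tilde u-ig\sum_j\sigma_j^\dagger a\,w_j,\qquad
\dot{\tilde u}=2ig\,a\,u,
\tag{S8}
$$

with all operators at time $t$. The vectors $u$ and $\tilde u$ contain at most $m-1$ and $m-2$ quanta, respectively. Thus $\|au\|\le\sqrt m\|u\|$ and $\|a^\dagger\tilde u\|\le\sqrt m\|\tilde u\|$.

To bound the remaining term, apply Eq. (S5) to each $w_j$. Lowering operators commute at equal times, so

$$
\sum_j\|a(t)w_j\|^2\le C\left[\langle b(0),n_Sb(0)\rangle+\langle y(0),n_Sy(0)\rangle\right]\le Cm\mathcal E .
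$$

For any vector $\Phi$ with at most $m$ quanta, $\sum_j\|\sigma_j(t)\Phi\|^2\le m\|\Phi\|^2$. Duality and the Cauchy–Schwarz inequality then give

$$
\Big\|\sum_j\sigma_j^\dagger a\,w_j\Big\|\le Cm\sqrt{\mathcal E}.
$$

Put $q=\|u(0)\|+\|\tilde u(0)\|$. Since $g\sqrt m=G\sqrt\delta$ and $gm=G\delta\sqrt N$, Gronwall's inequality applied to Eq. (S8) yields

$$
\|u(t)-u(0)\|\le C\left(\sqrt\delta\,q+\delta\sqrt{N\mathcal E}\right).
$$

By Eq. (S2), $iG\int_0^{t_1}y\,dt$ differs from $b(0)-b(t_1)$ by a vector of norm at most $C\delta\sqrt{\mathcal E}$. Substituting both estimates into $I$ gives

$$
I\le\frac4{\sqrt N}\operatorname{Re}\langle u(0),\,b(0)-b(t_1)\rangle+Cq\sqrt{\frac{\delta\mathcal E}N}+C\delta\mathcal E .
\tag{S9}
$$

*Step 4: averaging over the next pattern.* In this step, all operators are at $t=0$. Put

$$
W=\sum_j\|n_jw_j\|^2=\sum_j\|\sigma_jw_j\|^2 .
$$

Fourier inversion gives $N^{-1/2}\sum_{k\notin S}e^{2\pi ijk/N}B_k\Psi=\sigma_j\Psi-w_j$. Because $n_j\sigma_j=0$,

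$$
\mathbb E_k\,\frac{\langle u(0),b(0)\rangle}{\sqrt N}
=\frac1L\sum_j\langle n_jw_j,\ \sigma_j\Psi-w_j\rangle=-\frac WL .
\tag{S10}
$$

Parseval's identity gives $\mathbb E_k\|u(0)\|^2\le NW/L$. The map $k\mapsto2k \bmod N$ is at most two-to-one, so also $\mathbb E_k\|\tilde u(0)\|^2\le2NW/L$. With $\beta^2=\mathbb E_k\|b(t_1)\|^2$, Eq. (S9) becomes

$$
\mathbb E_kI\le-\frac{4W}L+4\beta\sqrt{\frac WL}+C\sqrt{\frac WL}\sqrt{\delta\,\mathbb E_k\mathcal E}+C\delta\,\mathbb E_k\mathcal E
\le2\beta^2+C\delta\,\mathbb E_k\mathcal E .
$$

The last step uses Young's inequality on each middle term. The negative term absorbs all dependence on $W$ and $L$.

*Step 5: summing over the cycle.* Adding mode $k$ to $S$ contributes a further $\|b(t_1)\|^2$. The waits do not change $n_S$. At the start of the cycle $n_S=0$, and at the end $n_S=n$. Equations (S6) and (S7) therefore give

$$
\mathbb E\langle n\rangle_{\rm out}\le3\sum_{\rm slots}\mathbb E\|b(t_1)\|^2+C\delta\langle M\rangle_{\rm in}.
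\tag{S11}
$$

For $\kappa\ge4G$, Eq. (6) implies $\|U(t_1)\|\le(1+\kappa t_1)e^{-\gamma t_1/2}$. By Eq. (S5),

$$
\|b(t_1)\|^2+\|y(t_1)\|^2\le\left[2(1+\kappa t_1)^2e^{-\gamma t_1}+C\delta^2\right]\mathcal E .
$$

With Eq. (S6), this bounds both the sum in Eq. (S11) and the final filter population, proving Eq. (S4).

For $\kappa<4G$, we have $U_{bb}(t_1)=0$, so $\|b(t_1)\|^2\le2\|y(0)\|^2+C\delta^2\mathcal E$. Each wait loses $e^{\kappa t_w}-1$ times the filter population that survives it. The populations surviving all $N+1$ waits therefore sum to at most $2e^{-\kappa t_w}\langle M\rangle_{\rm in}$. These are the $N$ values of $\|y(0)\|^2$ and the final filter population. Equation (S4) follows. $\blacksquare$

## S5. Time of the complete protocol

We prove Theorem 2, assuming $\eta<1$ without loss of generality.

*Choice of parameters.* For $\kappa\ge4G$, we have $\Lambda T_c=\gamma t_1$. For $\kappa<4G$, we have $\Lambda T_c\to\kappa(t_1+t_w)$ as $N\to\infty$. By Eq. (S4), we can fix $Gt_1$ or $\kappa t_w$, respectively, so large that

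$$
\Lambda T_c\le(1+\eta/2)\ln\frac1{2\lambda}
$$

for all sufficiently large $N$. Next fix $\delta\le\min\{\delta_0,1\}$ with $C\delta\le\lambda$. Put $\ell=\lceil216/\eta\rceil$ and require $N\ge2\ell/\delta$. These choices depend only on $\kappa/G$ and $\eta$, as do the $O(1)$ terms below.

*First stage.* Run random-phase slots with the parameters of Eq. (9), so that $p/\tau\ge\Lambda/108$. Initially, $M^{(\ell)}\le N^{\ell-1}M$. Whenever $M>\delta N$, we have $M^{(\ell)}\ge(\delta N/2)^{\ell-1}M$. After a time $t=K\tau$, Eq. (S3) gives

$$
\langle M\,\mathbf 1_{M>\delta N}\rangle\le(2/\delta)^{\ell-1}e^{-\ell\Lambda t/108}\langle M(0)\rangle .
$$

This is at most $(\varepsilon/2)\langle M(0)\rangle$ after a time $[(\eta/2)\ln(1/\varepsilon)+O(1)]/\Lambda$. The contribution of this part of the state cannot grow afterward.

*Second stage.* The rest of the state stays supported on $M\le\delta N$. By the Lemma, each Fourier cycle multiplies its mean excitation number by at most $2\lambda$. After $\lceil\ln(2/\varepsilon)/\ln(1/2\lambda)\rceil$ cycles, it contributes at most $(\varepsilon/2)\langle M(0)\rangle$. These cycles take at most $[(1+\eta/2)\ln(1/\varepsilon)+O(1)]/\Lambda$.

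Adding the two times proves Eq. (4). $\blacksquare$

*Fixed waveforms.* Randomness is not needed for the limiting rate. For one realization with channel $\mathcal C$, the error is the norm of the positive operator $n^{-1/2}\mathcal C^\dagger(M)\,n^{-1/2}$, taken on the excited register states with the filter empty. This norm is at most the trace, whose mean is at most $d^N\varepsilon$. Some fixed waveform therefore has error at most $d^N\varepsilon$ and achieves the same rate as $\varepsilon\to0$ at fixed $N$.

## S6. Evaluation for device parameters

The parameters of Ref. [7] are $g=0.12566\ \mathrm{ns}^{-1}$ and $\kappa=0.94248\ \mathrm{ns}^{-1}$. Substitution into Eq. (6) gives the values behind Table I.

| $N$ | $\tau$ (ns) | $\lvert U_{bb}(\tau)\rvert$ | $\lvert U_{yb}(\tau)\rvert$ | $t_f$ (ns) | $1-e^{-\kappa t_f/2}$ |
|---|---|---|---|---|---|
| 3 | 8 | 0.5049 | 0.2880 | 4.47 | 0.878 |
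| 5 | 6 | 0.4451 | 0.3548 | 3.76 | 0.830 |
| 10 | 4.5 | 0.2980 | 0.4264 | 2.93 | 0.748 |

For one-at-a-time reset, Eq. (3) with $G$ replaced by $g$ gives $\gamma=0.07262\ \mathrm{ns}^{-1}$. Hence $T\ge N\ln(100)/\gamma=N\times63.4$ ns.

In the one-excitation sector, the dynamics is linear. Consider consecutive swaps without waits, and let $b_k$ and $y_k$ be the mode and filter amplitudes entering swap $k$. That swap leaves $U_{by}y_k$ in mode $k$ and passes on $y_{k+1}=U_{yb}b_k+U_{yy}y_k$. Summing the geometric series bounds the final register population by

$$
\frac{|U_{by}|^4}{(1-|U_{yy}|)^2}.
$$

For $N=10$, we have $t_1=6.89$ ns, $|U_{by}|=e^{-\kappa t_1/4}=0.197$ and $|U_{yy}|=0.234$. The bound is below 0.26%. For one qubit alone, Theorem 1 requires $T\ge\ln(1/0.0026)/\gamma>81$ ns to reach 0.26%.
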